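# Fractional-gradient energies and topological singularities of arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge3$, we compute the $\Gamma$-limit as $\sigma\to(k/2)^-$ of the rescaled energies $\int|D^\sigma u|^2$ of maps from a closed manifold into $\mathbb S^{k-1}$. This determines the limit of Serra's fractional mass in codimension $k$, previously known for $k\le2$. The Jacobians are compact in the flat topology, and the limit is the integral over the singular set of a function of the multiplicity, given by a minimum problem on the sphere. Up to an explicit constant, the limit is the area on surfaces of multiplicity one, and it is the mass when $k\le5$. When $k$ is a large multiple of four, it is not a multiple of the mass, and fractional minimizers need not converge to area minimizers.

## 1. Introduction

### 1.1. Classical framework

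Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n$, and let $2\le k\le n$. Let $\omega$ be the volume form of $\mathbb S^{k-1}$ with total mass one. The *Jacobian* of $u\in W^{1,k-1}(M;\mathbb S^{k-1})$ is the $(n-k)$-current $Ju=d(u^*\omega)$, that is,
$$Ju(\varphi)=(-1)^k\int_M u^*\omega\wedge d\varphi .$$
It records the topological singularities of $u$ and their degrees.

We call an $(n-k)$-current $\Sigma$ a *boundary* if $\Sigma=\partial R$ for an integer rectifiable current $R$ of finite mass $\mathbf M(R)$. The infimum of these masses is the *flat norm* $\mathbf F(\Sigma)$. A boundary of finite mass is an integral current. If $\theta$ is its multiplicity and $f\colon\mathbb Z\to[0,\infty)$ is even with $f(0)=0$, we set
$$\mathbf M_f(\Sigma)=\int f(\theta)\,d\mathcal H^{n-k}.$$
For boundaries of infinite mass we set $\mathbf M_f(\Sigma)=\infty$.

By the work of Jerrard and Soner [JS] and of Alberti, Baldo and Orlandi [ABO2], the Ginzburg–Landau functionals built on $\int|Dv|^k$ in a Euclidean domain $\Gamma$-converge, after logarithmic rescaling, to a multiple of the mass. The limit is linear in the multiplicity because every $g\colon\mathbb S^{k-1}\to\mathbb S^{k-1}$ satisfies
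$$|\deg g|\le\operatorname{avg}\Big(\frac{|Dg|^2}{k-1}\Big)^{\frac{k-1}2},\tag{1.1}$$
with equality for the identity. Here $\operatorname{avg}$ is the mean over $\mathbb S^{k-1}$ of the function that follows. Thus a singularity of degree $d$ costs at least as much as $|d|$ singularities of degree one.

### 1.2. Fractional framework

Alicandro, Braides, Solci and Stefani [ABSS] obtained the planar vortex energy as the limit of Ginzburg–Landau functionals in which $D$ is replaced by a Riesz fractional gradient. They asked what happens under the strict constraint $|u|=1$.

The constrained energy makes sense in every codimension. For $s\in(0,1)$ we always write
$$\delta=1-s,\qquad \sigma=\frac{k-1+s}{2}=\frac{k-\delta}{2}.$$
With $\Lambda^\sigma=(-\Delta)^{\sigma/2}$ and $D^\sigma=D\Lambda^{\sigma-1}$, we set
$$E_s(u)=\int_M|D^\sigma u|^2=\int_M|\Lambda^\sigma u|^2$$
and
$$\mathcal M_s(\Sigma)=\inf\big\{E_s(u):u\in H^\sigma(M;\mathbb S^{k-1}),\ Ju=\Sigma\big\}.$$
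Up to normalization, $\mathcal M_s$ is the *fractional mass* proposed by Serra [Se, Sec. 5] as a nonlocal area in codimension $k$, in the formulation of [CFP2].

For $k=1$ one recovers the fractional perimeter, whose $\Gamma$-convergence to the perimeter is proved in [ADM]. For $k=2$, which contains the question of [ABSS], Caselli, Freguglia and Picenni proved $\Gamma$-convergence to the mass. They first treated smooth surfaces in $\mathbb R^n$ [CFP1], and then general boundaries in closed manifolds, together with compactness [CFP2]. An extension to all codimensions is suggested in [CFP1].

For $k\ge3$ the energy has order greater than one, and it is not governed by (1.1). To our knowledge, not even the pointwise limit of $\mathcal M_s$ on smooth submanifolds was known in this range.

### 1.3. Statement of the main results

From now on $3\le k\le n$. If $g=\sum_\ell g_\ell$ is the expansion of a function on $\mathbb S^{k-1}$ in spherical harmonics, we let
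$$Q(g)=\sum_{\ell\ge1}\lambda_\ell\,\|g_\ell\|^2_{L^2(\mathbb S^{k-1})},\qquad \lambda_\ell=2^k\,\frac{\Gamma\big(\frac{\ell+k}2\big)^2}{\Gamma\big(\frac\ell2\big)^2},$$
and $c_k=Q(\mathrm{id})=\lambda_1\mathcal H^{k-1}(\mathbb S^{k-1})$. For instance, $c_3=32$ and $c_4=18\pi^2$. For $d\in\mathbb Z$ we define
$$e_k(d)=\frac1{c_k}\inf\big\{Q(g):g\in C^\infty(\mathbb S^{k-1};\mathbb S^{k-1}),\ \deg g=d\big\},$$
$$\psi_k(d)=\inf\Big\{\sum_{i=1}^Ne_k(d_i):N\in\mathbb N,\ d_1+\dots+d_N=d\Big\}.$$
Both functions are even, and $\psi_k$ is subadditive with $\psi_k(d)\le|d|$.

**Theorem 1.1** (Compactness and $\Gamma$-convergence). *Let $3\le k\le n$ and let $s_j\to1^-$.*

*(i) (Compactness) If $u_j\in H^{\sigma_j}(M;\mathbb S^{k-1})$ and $\sup_j(1-s_j)E_{s_j}(u_j)<\infty$, then there is a boundary $\Sigma$ of finite mass such that $\mathbf F(Ju_j-\Sigma)\to0$ along a subsequence.*

*(ii) ($\Gamma$-liminf inequality) If $u_j\in H^{\sigma_j}(M;\mathbb S^{k-1})$ and $\mathbf F(Ju_j-\Sigma)\to0$, then*
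$$\liminf_{j\to\infty}\,(1-s_j)E_{s_j}(u_j)\ge c_k\,\mathbf M_{\psi_k}(\Sigma).$$

*(iii) ($\Gamma$-limsup inequality) For every boundary $\Sigma$ of finite mass there are $u_j\in H^{\sigma_j}(M;\mathbb S^{k-1})$ such that $\mathbf F(Ju_j-\Sigma)\to0$ and*
$$\limsup_{j\to\infty}\,(1-s_j)E_{s_j}(u_j)\le c_k\,\mathbf M_{\psi_k}(\Sigma).$$

*(iv) (Pointwise limit) If the boundary $\Sigma$ is a smooth closed submanifold with locally constant multiplicity, or more generally is polyhedral, then*
$$\lim_{s\to1^-}(1-s)\,\mathcal M_s(\Sigma)=c_k\,\mathbf M_{e_k}(\Sigma).$$

In particular, the functionals $(1-s)\mathcal M_s$ are equi-coercive and $\Gamma$-converge to $c_k\mathbf M_{\psi_k}$. Our second result compares this limit with the mass.

**Theorem 1.2** (The cost of multiplicity).

*(i) For every $k\ge3$ we have $e_k(1)=\psi_k(1)=1$. There is $C_k>0$ such that $\psi_k(d)\ge\max\{1,|d|/C_k\}$ for all $d\ne0$.*

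*(ii) If $k\in\{3,4,5\}$, then $\psi_k(d)=|d|$ for all $d$.*

*(iii) For every $d\equiv2\pmod4$ there is $C_d>0$ such that*
$$e_k(d)\le6\pi+\frac{C_d}{k}\qquad\text{for all }k\in\{8,12,16,\dots\}.$$
*Consequently, $\limsup_{m\to\infty}\psi_{4m}(d)\le6\pi+2$ for every $d\in\mathbb Z$.*

Thus the rescaled fractional mass of a smooth boundary of multiplicity one converges to $c_k$ times its area in every codimension. For $k\le5$ the $\Gamma$-limit is $c_k\mathbf M$. If $k$ is a large multiple of four, however, then $\psi_k(22)\le e_k(22)<19$, and the $\Gamma$-limit is not a multiple of the mass. This affects even problems whose data and classical solution have multiplicity one.

**Corollary 1.3.** *Let $k$ be a sufficiently large multiple of four. There are a flat torus $M$ of dimension $k+1$, a compact set $K\subset M$, and an embedded polygonal boundary $\Sigma_0$ of multiplicity one with the following properties.*

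*In the class $\mathcal C$ of boundaries that agree with $\Sigma_0$ outside $K$, the only minimizer of the mass is $\Sigma_0$. If $\Sigma_s\in\mathcal C$ and $\mathcal M_s(\Sigma_s)\le\inf_{\mathcal C}\mathcal M_s+1$, then $\Sigma_s$ has limit points as $s\to1^-$, and none of them is $\Sigma_0$.*

### 1.4. Strategy of proof

For compactness, we replace $Ju$ by a level set of a regularization of $u$. Level sets and extensions are used in this way in [ABO1, BBM]. The energy is spread over about $1/\delta$ dyadic scales, so at one of them the level set has bounded mass.

For the lower bound, slicing reduces the problem to $n=k$, as in [JS, ABO2]. We group the singularities into clusters at each scale, in the spirit of the ball construction of [J, Sa]. Only a bounded number of annuli is needed, which makes the nonlocal interaction between them negligible. On each annulus we apply Yafaev's sharp Hardy–Rellich inequality [Y], and this produces the form $Q$. For the upper bound, we place a nearly optimal homogeneous profile along each face of a polyhedral boundary.

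The idea behind Theorem 1.2(iii) is the following. When $k$ is large, a fixed entire function of four coordinates contributes only $O(1/k)$ to $Q/c_k$. We therefore put all the topology into four components of $g$. The constraint $|g|=1$ ties them to the other $k-4$ components only through their modulus. So it suffices to find entire maps $\mathbb R^4\to\mathbb R^4$ with one and the same modulus and with arbitrarily large degree. We obtain them by factoring quaternionic polynomials in the ring of entire functions.

### 1.5. Comments

Subadditive envelopes such as $\psi_k$ are familiar from first-order energies with general target manifolds [CO]. Here the target is a round sphere, and the nonlinear dependence on the degree comes from the order of the energy.

By (4.2) below, the maps of Theorem 1.2(iii) also disprove the analog of (1.1) for the conformally invariant $H^{N/2}$ energy on $\mathbb S^N$. For large $N\equiv3\pmod4$, a map $\mathbb S^N\to\mathbb S^N$ of degree $22$ can have less than $19$ times the energy of the identity.

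Theorem 1.1 covers all $k\ge3$, but we do not determine the smallest $k$ for which $\psi_k(d)<|d|$ for some $d$. The divisibility by four in Theorem 1.2(iii) comes from the use of quaternions, and we do not know whether it is needed.

### 1.6. Organization of the paper

Section 2 collects facts on currents and on the linear operators involved. Theorem 1.1 is proved in Section 3. Theorem 1.2 and Corollary 1.3 are proved in Section 4.

## 2. Preliminaries

### 2.1. General notation

We also write $E_s(w)=\|\Lambda^\sigma w\|_2^2$ for functions on Euclidean spaces. The Fourier transform is unitary. Constants denoted by $C$ never depend on $s$. We fix a smooth nonincreasing function $\zeta\colon\mathbb R\to[0,1]$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.

For $a\ge1$, on a Euclidean space or a closed manifold, we have the Gagliardo–Nirenberg inequality [BM]
$$\|Df\|_{2a}^{2a}\le C_a\,\|f\|_{H^a}^2\,\|f\|_\infty^{2a-2}.\tag{2.1}$$
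Taking $a=(k-1)/2$ gives $H^\sigma\cap L^\infty\subset W^{1,k-1}$. Hence all Jacobians below are well defined.

### 2.2. Polyhedral boundaries

A *smooth triangulation* is a homeomorphism from a finite simplicial complex onto $M$ that is a smooth embedding on each closed simplex. It is bi-Lipschitz. A current is *polyhedral* if it is an integer simplicial chain in some smooth triangulation. This includes smooth closed oriented submanifolds with locally constant multiplicity [Mu].

**Lemma 2.1.** *For every boundary $\Sigma$ of finite mass there are polyhedral boundaries $\Sigma_i$ with $\mathbf F(\Sigma_i-\Sigma)\to0$ and $\limsup_i\mathbf M_{e_k}(\Sigma_i)\le\mathbf M_{\psi_k}(\Sigma)$.*

*Proof. Step 1.* We prove the statement with $\psi_k$ in place of $e_k$. This is trivial if $n=k$, so let $n>k$.

Fix $\eta>0$. Take a triangulation so fine that, in each $n$-simplex, the metric is within a factor $1+\eta$ of a constant metric. After moving it by a generic small diffeomorphism, its $(n-1)$-skeleton is $\|\Sigma\|$-null. In this step $C$ may depend on the triangulation and on $\Sigma$.

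Fix $\varepsilon>0$. Up to a current of mass at most $\varepsilon$, slicing writes $\Sigma$ as a sum of integral currents compactly supported in the open $n$-simplices. Apply the strong approximation theorem [F, 4.2.20] to each of them, using the constant metrics. We obtain a $C^1$ diffeomorphism $f$ of $M$ and a polyhedral chain $T$ such that
$$f_\#\Sigma=T+T',\qquad \mathbf M(T')+\mathbf F(f_\#\Sigma-\Sigma)\le C\varepsilon,\qquad\operatorname{Lip}f\le(1+\varepsilon)(1+\eta)^2.$$

The current $\partial T'=-\partial T$ is polyhedral. Embed the complex linearly in a Euclidean space, apply the deformation theorem [F, 4.2.9] with a fine grid, and return to the complex by a piecewise linear retraction. This gives $T'=T''+\partial R$, with $T''$ polyhedral and $\mathbf M(T'')+\mathbf M(R)\le C\varepsilon$.

Thus $T+T''$ is a polyhedral boundary within flat distance $C\varepsilon$ of $\Sigma$. Since $\mathbf M_{\psi_k}$ is subadditive and at most $\mathbf M$,
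$$\mathbf M_{\psi_k}(T+T'')\le(\operatorname{Lip}f)^{n-k}\,\mathbf M_{\psi_k}(\Sigma)+C\varepsilon .$$
Let $\varepsilon\to0$ and then $\eta\to0$.

*Step 2.* We may now assume that $\Sigma$ is polyhedral. For each face $F$ of multiplicity $\theta$, choose a decomposition $\theta=\sum d_i$ that is nearly optimal for $\psi_k(\theta)$. Choose generic points $p_i$ close to the barycenter of $F$, inside an $n$-simplex containing $F$. Replace $\theta[\![F]\!]$ by $\sum d_i[\![F_i]\!]$, where $F_i$ is the cone over $\partial F$ with vertex $p_i$, or $F_i=\{p_i\}$ if $n=k$.

The new faces overlap only in $\mathcal H^{n-k}$-null sets. As the $p_i$ approach the barycenter, $F_i$ converges to $F$ in area and in flat norm. $\square$

### 2.3. A smoothing operator

On $M$ or on $\mathbb R^k$ we let
$$P_t=I-(I-e^{t^2\Delta})^k,$$
which is a linear combination of $e^{t^2\Delta},\dots,e^{kt^2\Delta}$. The standard heat kernel estimates give, for $0<t\le1$,
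$$|P_tu|+t|DP_tu|+t|\partial_tP_tu|\le C\|u\|_\infty,\tag{2.2}$$
$$\|u-P_tu\|_\infty\le t^{2k}\|\Delta^ku\|_\infty,\tag{2.3}$$
$$|P_tu(p)|\le Ce^{-r^2/(Ct^2)}\|u\|_\infty\quad\text{if }u=0\text{ in }B_r(p).\tag{2.4}$$
By the spectral theorem,
$$\int_0^\infty t^{-k}\|u-P_tu\|_2^2\;t^{\delta-1}dt=b_sE_s(u),\qquad b_s=\int_0^\infty\frac{(1-e^{-t^2})^{2k}}{t^{2\sigma+1}}\,dt.\tag{2.5}$$
The function $b_s$ is positive and continuous for $s\in[0,1]$.

### 2.4. The energy of a profile

Let $Y$ be a spherical harmonic of degree $\ell$ on $\mathbb S^{k-1}$. For $0<\operatorname{Re}z<k$, the Fourier transform of $|x|^{-z}Y(x/|x|)$ is
$$m_\ell(z)\,|\xi|^{z-k}\,Y(\xi/|\xi|),\qquad m_\ell(z)=i^{-\ell}\,2^{\frac k2-z}\,\frac{\Gamma\big(\frac{\ell+k-z}2\big)}{\Gamma\big(\frac{\ell+z}2\big)}.\tag{2.6}$$
For $z=0$ the formula holds away from $\xi=0$; see [SW, Ch. IV, §4]. Hence, if $g$ is smooth and $G(x)=g(x/|x|)$, Plancherel's theorem gives
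$$\|G-P_1G\|^2_{L^2(\mathbb R^k)}=b_1\,Q(g).\tag{2.7}$$

We set
$$Q_s(g)=\sum_{\ell\ge1}|m_\ell(\delta/2)|^2\,\|g_\ell\|_2^2 .$$
The coefficients converge to $\lambda_\ell$ as $s\to1^-$, and they are comparable to $\ell^{2\sigma}$ uniformly in $s$. The first claim of the next lemma is due to Yafaev [Y].

**Lemma 2.2.** *For every $w\in H^\sigma(\mathbb R^k;\mathbb R^k)$,*
$$E_s(w)\ge\int_0^\infty Q_s\big(w(r\,\cdot)\big)\,r^{\delta-1}dr.\tag{2.8}$$
*Moreover, for every $d\in\mathbb Z$,*
$$\liminf_{s\to1^-}\ \inf\big\{Q_s(g):g\in H^\sigma(\mathbb S^{k-1};\mathbb S^{k-1}),\ \deg g=d\big\}\ge c_k\,e_k(d).\tag{2.9}$$

*Proof.* Expand $w$ in spherical harmonics, and take the Mellin transform in $r$ along the line $\operatorname{Re}z=\delta/2$. This transform is unitary on $L^2(r^{\delta-1}dr)$. By (2.6), it turns $E_s$ into multiplication by $|m_\ell(\delta/2+i\tau)|^2$. For $a>b>0$, the product formula for $\Gamma$ gives
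$$\frac{|\Gamma(a+i\tau)|^2}{|\Gamma(b+i\tau)|^2}=\frac{\Gamma(a)^2}{\Gamma(b)^2}\prod_{j\ge0}\frac{1+\tau^2/(b+j)^2}{1+\tau^2/(a+j)^2}\ge\frac{\Gamma(a)^2}{\Gamma(b)^2}.$$
So the multiplier is smallest at $\tau=0$, which proves (2.8).

For (2.9), let $g_j$ have degree $d$, with $Q_{s_j}(g_j)$ converging to a finite limit and $s_j\to1^-$. For large $j$ the sequence is bounded in $H^{k/2-1/4}(\mathbb S^{k-1})$, which embeds compactly in $C^0$. A subsequence converges uniformly to a map $g$ of degree $d$, and $Q(g)\le\lim Q_{s_j}(g_j)$ by Fatou's lemma. Mollifying $g$ and projecting onto the sphere gives smooth maps that converge to $g$ in $H^{k/2}$ and uniformly. Hence $Q(g)\ge c_ke_k(d)$. $\square$

### 2.5. Localization

We need to localize the energy both at very small scales and in charts.

**Lemma 2.3.** *For every $\eta>0$ there is $C_\eta$ with the following property. If $w\in H^\sigma(\mathbb R^k;\mathbb R^k)$, $|w|\le1$, and $\chi(x)=\zeta(|x-y|/r)$ with $r\le1$, then*
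$$\|\Lambda^\sigma(\chi w)-\chi\Lambda^\sigma w\|_2\le\eta\,E_s(w)^{1/2}+C_\eta .$$

*Proof.* Under dilation both $L^2$ norms scale by the factor $r^{\delta/2}\le1$, so we may take $r=1$ and $y=0$. Since $\sigma>1$,
$$\big||\xi|^\sigma-|\xi'|^\sigma\big|\le C|\xi-\xi'|\big(|\xi-\xi'|^{\sigma-1}+|\xi'|^{\sigma-1}\big).$$
Young's inequality on the Fourier side then gives $\|[\Lambda^\sigma,\chi]f\|_2\le C\|f\|_{H^{\sigma-1}}$.

Let $v=P_tw$ with $t\le1$. Comparing Fourier multipliers, we find $\|w-v\|_{H^{\sigma-1}}\le Ct\,E_s(w)^{1/2}$. We fix $t$ so small that $w-v$ contributes at most $\eta E_s(w)^{1/2}$.

The derivatives of $v$ up to order $2k$ are bounded by a constant $C_t$. Hence $\|\Lambda^\sigma(\chi v)\|_2\le C_t$. Moreover, $\Lambda^\sigma v$ is a bounded multiple of $\int_0^\infty(v-P_\tau v)\,\tau^{-\sigma-1}d\tau$, and $|v-P_\tau v|\le C_t\min\{1,\tau^{2k}\}$. So $\|\chi\Lambda^\sigma v\|_2\le C_t$ as well. $\square$

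**Lemma 2.4.** *Let $U_1,\dots,U_N\subset M$ be disjoint coordinate charts in which the metric is within a factor $1+\eta$ of the Euclidean one, with $\eta$ small. Let $\phi_i\in C_c^\infty(U_i;[0,1])$, and regard $\phi_iu$ as a function on $\mathbb R^n$. Then*
$$\sum_iE_s(\phi_iu)\le(1+C\eta)\,E_s(u)+C'\|u\|_2^2\qquad\text{for }u\in H^\sigma(M),$$
*where $C=C(n,k)$ and $C'$ does not depend on $s$ or $u$.*

*Proof.* Let $Tu=(\phi_iu)_i\in L^2(\mathbb R^n)^N$. Then $\|Tu\|_2^2\le(1+C\eta)\|u\|_2^2$.

In $U_i$, the top-order coefficients of $\Delta_M^k$ and $\Delta_{\mathbb R^n}^k$ differ by at most $C\eta$. The commutator $[\Delta_M^k,\phi_i]$ has order $2k-1$. Using $\|D^{2k}f\|_2=\|\Delta^kf\|_2$ on $\mathbb R^n$, and absorbing the lower-order terms by interpolation, we obtain
$$\|\Delta^kTu\|_2^2\le(1+C\eta)\big(\|\Delta_M^ku\|_2^2+C''\|u\|_2^2\big).$$

In the spectral representations these are bounds between weighted $L^2$ spaces. We interpolate them with parameter $\vartheta=\sigma/(2k)$. The claim follows because $(\mu^{2k}+C'')^\vartheta\le\mu^\sigma+(C'')^\vartheta$ for each eigenvalue $\mu$ of $-\Delta_M$. $\square$

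## 3. Proof of Theorem 1.1

### 3.1. Approximation of the Jacobian by level sets

**Lemma 3.1.** *Let $N$ be $M$ or $\mathbb R^k$, let $V\subset N$ be open, and let $L>0$. Let $u\in H^\sigma(N;\mathbb R^k)$ satisfy $|u|\le1$, with $|u|=1$ in $V$. Then there are a regular level set $S$ of a smooth map $V\to\mathbb R^k$ and an integer rectifiable current $R$ such that*
$$Ju-S=\partial R\ \text{ in }V,\qquad\mathbf M(S)\le Ce^L\,\delta E_s(u),\qquad\mathbf M(R)\le Ce^L\,e^{-L/\delta}E_s(u).$$

*Proof.* Let $W(x,t)=W_t(x)=P_tu(x)$ and $Z_t=\{x\in V:|W_t(x)|<1/2\}$. Since $|u-W_t|\ge1/2$ on $Z_t$, formula (2.5) gives
$$\int_0^1t^{-k}|Z_t|\;t^{\delta-1}dt\le CE_s(u).$$
The integral of $t^{\delta-1}$ over $(e^{-(L+1)/\delta},e^{-L/\delta})$ equals $(1-e^{-1})e^{-L}/\delta$. So we can fix $t$ in this interval such that
$$t^{-k}|Z_t|\le Ce^L\delta E_s(u).$$
For this $t$ we also have
$$\int_0^t\tau^{-k}|Z_\tau|\,d\tau\le Ct^{1-\delta}E_s(u)\le Ce^Le^{-L/\delta}E_s(u).$$

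For a.e. $y\in B_{1/2}\subset\mathbb R^k$, let $S_y$ be the oriented level set $\{W_t=y\}\cap V$. Let $R_y$ be the projection to $V$ of the oriented level set $\{W=y\}\cap(V\times(0,t))$. By the coarea formula and (2.2),
$$\int_{B_{1/2}}\mathbf M(S_y)\,dy\le Ct^{-k}|Z_t|,\qquad\int_{B_{1/2}}\mathbf M(R_y)\,dy\le C\int_0^t\tau^{-k}|Z_\tau|\,d\tau .$$
Both mass bounds therefore hold for a set of $y$ of positive measure.

It remains to show that $\partial R_y=Ju-S_y$ for a.e. $y$. Let $\beta$ be a smooth $k$-form compactly supported in $B_{1/2}$. Extend $\omega$ to $\mathbb R^k\setminus\{0\}$ by radial projection. We can write $\beta=d\alpha$ with $\alpha$ smooth and $\alpha=(\int\beta)\,\omega$ outside $B_{3/4}$.

As $\tau\to0$, the maps $W_\tau$ stay bounded and converge to $u$ in $W^{1,k-1}$. Hence $W_\tau^*\beta=d(W_\tau^*\alpha)$ converges to $(\int\beta)Ju$ in $V$. With the appropriate orientation of $R_y$, the coarea formula and Stokes' theorem give, for every test form $\varphi$ in $V$,
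$$\int R_y(d\varphi)\,\beta(y)=\lim_{\tau\to0}\int_V(W_\tau^*\beta-W_t^*\beta)\wedge\varphi=\int\big(Ju(\varphi)-S_y(\varphi)\big)\,\beta(y).$$
We conclude by varying $\beta$, and taking $\varphi$ in a countable dense set. $\square$

### 3.2. Proof of claim (i)

Apply Lemma 3.1 to $u_j$ with $V=M$ and $L=1$. The level set $S_j$ is a boundary, since it bounds the preimage of a generic ray. The masses $\mathbf M(S_j)$ are bounded, and
$$\mathbf F(Ju_j-S_j)\le C\delta_j^{-1}e^{-1/\delta_j}\to0 .$$
The claim follows from the compactness theorem and the isoperimetric inequality for integral currents [F, 4.2.17 and 4.4.2]. $\square$

### 3.3. Point singularities

**Proposition 3.2.** *Let $V\subset\mathbb R^k$ be an open ball. Let $w_j\in H^{\sigma_j}(\mathbb R^k;\mathbb R^k)$ satisfy $|w_j|\le1$, with $|w_j|=1$ in $V$. Suppose that $Jw_j$ converges, in the sense of distributions in $V$, to a finite sum $\mu=\sum_xd_x[\![x]\!]$ with $d_x\in\mathbb Z$. Then*
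$$\liminf_{j\to\infty}\delta_jE_{s_j}(w_j)\ge c_k\sum_x\psi_k(d_x).$$
*If $Jw_j=\mu$ for every $j$, then $\psi_k$ can be replaced by $e_k$.*

*Proof.* We may assume that $\delta_jE_{s_j}(w_j)$ has a finite limit, and we pass to subsequences freely. Fix $L>0$. Lemma 3.1 gives $Jw_j-S_j=\partial R_j$ in $V$, where
$$S_j=\sum_{i=1}^N\epsilon_i[\![y_i^j]\!],\qquad\mathbf M(R_j)\le C\delta_j^{-1}e^{-L/\delta_j}.$$
Here $C$ depends on $L$, and we may take $N$ and the signs $\epsilon_i$ independent of $j$. If $Jw_j=\mu$ for every $j$, we take instead $S_j=\mu$, with repeated points, and $R_j=0$.

*Step 1: clusters.* We may assume that $y_i^j\to y_i\in\overline V$ and that the limits
$$\tau_{ii'}=\lim_{j\to\infty}\big(-\delta_j\log|y_i^j-y_{i'}^j|\big)\in[0,\infty]$$
exist. Let $I=\{i:y_i\in V\}$, so that $\mu=\sum_{i\in I}\epsilon_i[\![y_i]\!]$. The triangle inequality gives $\tau_{ii''}\ge\min\{\tau_{ii'},\tau_{i'i''}\}$.

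Choose finitely many disjoint intervals $[a,b]\subset(0,L)$ that contain none of the numbers $\tau_{ii'}$. For each interval, the condition $\tau_{ii'}>b$ defines an equivalence relation on $I$. For each class $\mathcal I$, let $d_{\mathcal I}=\sum_{i\in\mathcal I}\epsilon_i$. The points of one class have the same limit, so
$$\sum_{\mathcal I}e_k(d_{\mathcal I})\ge\sum_x\psi_k(d_x).\tag{3.1}$$
If $S_j=\mu$, the left-hand side equals $\sum_xe_k(d_x)$.

For each interval and each class, fix an index in the class and let $y^j$ be the corresponding point. Put $r_j=e^{-b/\delta_j}$, $r_j'=e^{-a/\delta_j}$, and
$$\chi_j(x)=\zeta\big(|x-y^j|/r_j'\big)-\zeta\big(2|x-y^j|/r_j\big).$$
For large $j$ this cutoff takes values in $[0,1]$, and it equals $1$ for $r_j\le|x-y^j|\le r_j'$.

The points of the class lie at distance $o(r_j)$ from $y^j$. All other points lie at distance much larger than $r_j'$. Thus, for large $j$, the cutoffs of different classes of the same interval have disjoint supports. A cutoff belonging to an interval to the right of $[a,b]$ is supported in a ball of radius $o(r_j)$ around one of the points $y_i^j$. This ball lies in $B_{r_j/2}(y^j)$ or outside $B_{2r_j'}(y^j)$. Hence all the cutoffs have disjoint supports.

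Their number does not depend on $j$, so Lemma 2.3 gives
$$\limsup_{j\to\infty}\ \delta_j\sum_{[a,b]}\sum_{\mathcal I}E_{s_j}(\chi_jw_j)\le\lim_{j\to\infty}\delta_jE_{s_j}(w_j).\tag{3.2}$$

*Step 2: one annulus.* Fix an interval and a class, and let $g_r=w_j(y^j+r\,\cdot)$ on $\mathbb S^{k-1}$. By (2.8),
$$\delta_jE_{s_j}(\chi_jw_j)\ge\int_{r_j}^{r_j'}Q_{s_j}(g_r)\,\delta_jr^{\delta_j-1}dr.\tag{3.3}$$
In particular, for a.e. $r\in(r_j,r_j')$ the map $g_r$ belongs to $H^{\sigma_j}(\mathbb S^{k-1};\mathbb S^{k-1})$. It is continuous and has degree $\int g_r^*\omega$.

Test $Jw_j-S_j=\partial R_j$ with $f(|x-y^j|)$, where $f'\in C_c^\infty((r_j,r_j'))$, $|f'|\le1$ and $f(r_j')=0$. The left-hand side equals $-\int f'(r)(\deg g_r-d_{\mathcal I})\,dr$. Therefore
$$\int_{r_j}^{r_j'}|\deg g_r-d_{\mathcal I}|\,dr\le\mathbf M(R_j).$$

The measure $\delta_jr^{\delta_j-1}dr$ gives $(r_j,r_j')$ the mass $e^{-a}-e^{-b}$. The radii with $\deg g_r\ne d_{\mathcal I}$ have mass at most
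$$\delta_j\,\mathbf M(R_j)/r_j\le Ce^{-(L-b)/\delta_j}\to0.$$
By (3.3) and (2.9),
$$\liminf_{j\to\infty}\delta_jE_{s_j}(\chi_jw_j)\ge(e^{-a}-e^{-b})\,c_k\,e_k(d_{\mathcal I}).$$

We sum these bounds and use (3.1) and (3.2). We conclude by letting the intervals fill $(0,L)$ up to a null set, and then letting $L\to\infty$. $\square$

### 3.4. Proof of claim (ii)

Let $f=\psi_k$. We prove at the same time the inequality with $f=e_k$ in the case where $\Sigma$ is polyhedral and $Ju_j=\Sigma$ for every $j$.

We may assume that $\delta_jE_{s_j}(u_j)$ has a finite limit. By claim (i), $\Sigma$ is then an integral current. Write $Ju_j-\Sigma=\partial R_j$ with $\mathbf M(R_j)\to0$, taking $R_j=0$ in the second case.

Fix $\eta>0$. At $\|\Sigma\|$-a.e. point, take normal coordinates $(x,z)\in\mathbb R^k\times\mathbb R^{n-k}$ with the $z$-plane tangent to $\Sigma$. The tangential Jacobian of $z$ along $\Sigma$ is approximately continuous at the center, with value $1$. By the Besicovitch covering theorem, there are finitely many disjoint coordinate balls $U_i$ as in Lemma 2.4, and concentric balls $V_i\Subset U_i$, such that
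$$\sum_i\int_{V_i}f(\theta)\,\mathcal J_i\,d\mathcal H^{n-k}\ge\mathbf M_f(\Sigma)-\eta.\tag{3.4}$$
Here $\mathcal J_i$ is the tangential Jacobian of $z$ in the $i$-th chart. Choose $\phi_i\in C_c^\infty(U_i;[0,1])$ equal to $1$ on $V_i$.

Fix $i$ and let $w_j^z=(\phi_iu_j)(\cdot,z)$. Since $|\xi|\ge|\xi_x|$, Plancherel's theorem gives
$$E_{s_j}(\phi_iu_j)\ge\int E_{s_j}(w_j^z)\,dz .$$

Let $\Sigma^z$ and $R_j^z$ be the slices by $z$ of the restrictions of $\Sigma$ and $R_j$ to $V_i$. Test $Ju_j-\Sigma=\partial R_j$ with forms $\varphi(x,z)\,dz$ and use Fubini's theorem. Up to orientation conventions, for a.e. $z$ we get
$$Jw_j^z-\Sigma^z=\partial R_j^z\quad\text{in }\{x:(x,z)\in V_i\}.$$
Moreover $\int\mathbf M(R_j^z)\,dz\le C\mathbf M(R_j)$. Along a subsequence, $\mathbf M(R_j^z)\to0$ for a.e. $z$.

Proposition 3.2, Fatou's lemma and the area formula now yield
$$\liminf_{j\to\infty}\delta_jE_{s_j}(\phi_iu_j)\ge c_k\int\mathbf M_f(\Sigma^z)\,dz=c_k\int_{V_i}f(\theta)\,\mathcal J_i\,d\mathcal H^{n-k}.$$
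We sum over $i$, use Lemma 2.4 and (3.4), and let $\eta\to0$. $\square$

### 3.5. Singularities with prescribed profile

**Proposition 3.3.** *Let $\Sigma$ be a polyhedral boundary and let $\eta>0$. There is a map $u$, belonging to $H^\sigma(M;\mathbb S^{k-1})$ for every $s\in(0,1)$, such that $Ju=\Sigma$ and*
$$\limsup_{s\to1^-}\delta E_s(u)\le c_k\,\mathbf M_{e_k}(\Sigma)+\eta .$$

*Proof.* Let $X$ be the $(n-k)$-skeleton of the triangulation, and let $\rho=\operatorname{dist}(\cdot,X)$. Write $\Sigma=\sum_F\theta_F[\![F]\!]$, where $F$ runs over all $(n-k)$-simplices and $\theta_F$ may vanish. Choose smooth maps $g_F\colon\mathbb S^{k-1}\to\mathbb S^{k-1}$ of degree $\theta_F$ with
$$\sum_FQ(g_F)\,\mathcal H^{n-k}(F)\le c_k\,\mathbf M_{e_k}(\Sigma)+\frac\eta2 .$$

*Step 1: a map with the right degrees.* The homology of integral currents agrees with simplicial homology, so $\Sigma=\partial R$ for a simplicial chain $R$. Let $X^*$ be the $(k-1)$-skeleton of the dual cell complex. Take a Lipschitz map $v\colon X^*\to\mathbb S^{k-1}$ that is constant on the dual $(k-2)$-skeleton, and whose degree on each $(k-1)$-cell is the coefficient in $R$ of the dual simplex. With the appropriate orientations, $v$ has degree $\theta_F$ on the boundary of the cell dual to $F$.

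Each $n$-simplex of the barycentric subdivision is the join of a simplex of $X$ and a simplex of $X^*$. Let $\pi\colon M\setminus X\to X^*$ be the retraction along the joining segments. Then $u_0=v\circ\pi$ satisfies $|Du_0|\le C/\rho$.

Average $u_0$ with a Whitney partition of unity at a scale that is a small multiple of $\rho$, and project onto the sphere. This gives a smooth map $u_1\colon M\setminus X\to\mathbb S^{k-1}$ with
$$|u_1-u_0|\le\tfrac18,\qquad|D^ju_1|\le K_1\rho^{-j}\quad\text{for }0\le j\le2k .$$

*Step 2: insertion of the profiles.* For each $F$ choose $\chi\in C_c^\infty(\operatorname{int}F;[0,1])$ such that $F'=\{\chi>0\}$ is the interior of a smooth closed disc. If $n=k$, take $\chi=1$. Use oriented Fermi coordinates $(r\vartheta,z)$ along $\overline{F'}$, with $\vartheta\in\mathbb S^{k-1}$ and $z\in\overline{F'}$.

Near an interior point of $F$, the map $\pi$ depends only on the barycentric coordinates $\mathbf t$ of the vertices outside $F$, and it is $0$-homogeneous in them. The triangulation is bi-Lipschitz and smooth on closed simplices. Therefore
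$$r\vartheta=L_z(\mathbf t)+O(|\mathbf t|^2),$$
where $L_z$ is a piecewise linear bi-Lipschitz map from the cone over the link of $F$ onto $\mathbb R^k$, depending continuously on $z$. It follows that, as $r\to0$, $u_0(r\vartheta,z)$ converges uniformly to a continuous map $g^0(\vartheta,z)$ of degree $\theta_F$ in $\vartheta$.

Choose $r_0$ so small that the tubes $\{r\le r_0,\ z\in\overline{F'}\}$ are disjoint, and that $\rho=r$ and $|u_1-g^0|\le1/4$ in them. By Hopf's theorem and the contractibility of $\overline{F'}$, there is a smooth sphere-valued map $H(\vartheta,z,\tau)$ such that
$$|H-g^0|\le\tfrac14\ \text{ for }\tau\le2,\qquad H(\vartheta,z,\tau)=g_F(\vartheta)\ \text{ for }\tau\ge3 .$$
In the tube, let $u$ be the projection onto $\mathbb S^{k-1}$ of
$$\zeta(\tau)\,u_1+(1-\zeta(\tau))\,H(\vartheta,z,\tau),\qquad\tau=\frac{r_0\chi(z)}{r}.$$
Outside the tubes let $u=u_1$.

Where $1\le\tau\le3$, the derivatives of $\tau$ of order $j$ are $O(r^{-j})$. Thus $u$ is smooth in $M\setminus X$, and $|D^ju|\le K\rho^{-j}$ for $0\le j\le2k$. The constant $K$ depends on the sets $F'$, while $K_1$ does not. Near each point of $F'$ we have $u=g_F(\vartheta)$, and near each point of $X\setminus\bigcup\overline{F'}$ we have $u=u_1$.

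The map $u$ belongs to $W^{1,k-1}$, so $Ju$ is a flat cycle supported in $X$. By the support and constancy theorems [F, 4.1.20 and 4.1.31], it is a linear combination of the faces $F$. Computing the coefficients on the sets $F'$ gives $Ju=\Sigma$.

*Step 3: the energy.* At a point $p$ with $\rho(p)>t$, split $u$ with a cutoff at a scale comparable to $\rho(p)$. Applying (2.3) to the inner part and (2.4) to the outer part, we get
$$|u-P_tu|\le CK\min\{1,(t/\rho)^{2k}\}.\tag{3.5}$$

Consider the measures $\nu_t=t^{-k}|u-P_tu|^2\,d\mathrm{vol}$. For every ball $B_R$ we have $|\{\rho<r\}\cap B_R|\le Cr^kR^{n-k}$. Hence (3.5) gives $\nu_t(B_R)\le CK^2R^{n-k}$. In particular, $u\in H^\sigma$ for all $s<1$, by (2.5).

Let $\nu$ be a weak limit of $\nu_t$ along a sequence $t\to0$. It is supported in $X$, so $\nu\le CK^2\,\mathcal H^{n-k}\llcorner X$. In particular $\nu(\partial F')=0$. By (2.4), the same bound holds on $X\setminus\bigcup\overline{F'}$ with $K_1$ in place of $K$.

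Let $z\in F'$ and $G_F(x)=g_F(x/|x|)$. The rescaled heat kernel of $M$ converges to the Euclidean one. Hence
$$(u-P_tu)(tx,z)\to(G_F-P_1G_F)(x)\qquad\text{for }x\in\mathbb R^k\setminus\{0\}.$$
By (3.5), dominated convergence and (2.7), we obtain $\nu=b_1Q(g_F)\,\mathcal H^{n-k}$ on $F'$.

The probability measures $\delta t^{\delta-1}dt$ on $(0,1)$ concentrate at $0$ as $\delta\to0$. The part $t>1$ of the integral in (2.5) stays bounded. Therefore
$$\limsup_{s\to1^-}\delta E_s(u)\le\frac1{b_1}\limsup_{t\to0}\nu_t(M)\le\sum_F\Big(Q(g_F)\,\mathcal H^{n-k}(F)+CK_1^2\,\mathcal H^{n-k}(F\setminus F')\Big).$$
It suffices to choose the sets $F'$ large enough. $\square$

### 3.6. Proof of claims (iii) and (iv)

Claim (iii) follows from Lemma 2.1, Proposition 3.3 and a diagonal argument. In claim (iv), the upper bound is Proposition 3.3, and the lower bound is the case $f=e_k$ of Section 3.4. $\square$

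## 4. Proof of Theorem 1.2

Let $\gamma(x)=\Gamma(x+\frac12)/\Gamma(x)$ for $x>0$. By the log-convexity of $\Gamma$, the function $\gamma$ is increasing and $\gamma(x)^2\le x$. For the same reason, $\lambda_\ell$ is increasing in $\ell$. We will use the formula
$$\frac{Q(g)}{c_k}=\sum_{\ell\ge1}\frac{\lambda_\ell}{\lambda_1}\operatorname{avg}|g_\ell|^2.\tag{4.1}$$

### 4.1. Proof of claims (i) and (ii)

Let $p_\ell=\Gamma(\ell+k-1)/\Gamma(\ell)$. The form
$$Q_{\rm conf}(g)=\sum_{\ell\ge1}\frac{p_\ell}{p_1}\operatorname{avg}|g_\ell|^2$$
is invariant under $g\mapsto g\circ\phi$ for conformal diffeomorphisms $\phi$ of $\mathbb S^{k-1}$; see [B]. The duplication formula gives $\lambda_\ell/p_\ell=2\gamma(\frac\ell2)\gamma(\frac{\ell+k-1}2)$, which is increasing in $\ell$. Hence
$$Q(g)/c_k\ge Q_{\rm conf}(g).\tag{4.2}$$

Let $g\colon\mathbb S^{k-1}\to\mathbb S^{k-1}$ be smooth, of degree $d\ne0$. We use Hersch's balancing argument [H]. For $|a|<1$ consider the conformal map
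$$\phi_a(x)=a+(1-|a|^2)\,\frac{x+a}{|x+a|^2}.$$
The function $a\mapsto\operatorname{avg}(g\circ\phi_a)$ extends continuously to the closed ball, with boundary values $g$. Since $d\ne0$, it vanishes at some $a$. As $p_\ell\ge p_1$, for this $a$ we have
$$Q_{\rm conf}(g)=Q_{\rm conf}(g\circ\phi_a)\ge\operatorname{avg}|g\circ\phi_a|^2=1 .$$
So $e_k(d)\ge1$ for $d\ne0$, and the identity map gives $e_k(1)=1$. By (1.1) and (2.1),
$$|d|\le C\|g\|^2_{H^{(k-1)/2}}\le C(1+Q(g))\le C_k\,Q(g)/c_k .$$
Both lower bounds pass from $e_k$ to $\psi_k$. This proves claim (i).

For claim (ii) it suffices to show that $Q(g)/c_k\ge|d|$. Let $\mu_\ell=\ell(\ell+k-2)$ be the eigenvalues of $-\Delta$ on $\mathbb S^{k-1}$. If $k=3$, then $p_\ell=\mu_\ell$. So (4.2) and (1.1) give $Q(g)/c_3\ge\frac12\operatorname{avg}|Dg|^2\ge|d|$.

If $k=4$, then $\lambda_\ell=\mu_\ell^2$. If $k=5$, then $\lambda_\ell=2\mu_\ell^2\,\gamma(\frac\ell2+1)^2$. In both cases $\lambda_\ell/\lambda_1\ge\mu_\ell^2/\mu_1^2$. Since $|g|=1$, we have $|\Delta g|\ge|g\cdot\Delta g|=|Dg|^2$. By Jensen's inequality and (1.1),
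$$\frac{Q(g)}{c_k}\ge\frac{\operatorname{avg}|\Delta g|^2}{(k-1)^2}\ge\frac{\operatorname{avg}|Dg|^4}{(k-1)^2}\ge|d|^{\frac4{k-1}}\ge|d|.\qquad\square$$

### 4.2. Entire maps with prescribed modulus

We identify $\mathbb R^4$ with the quaternions $\mathbb H$. We write $y=y_0+y'$, with $y_0\in\mathbb R$ and $y'\in\operatorname{Im}\mathbb H=\mathbb R^3$. A map on $\mathbb R^4$ is *entire* if its real components extend holomorphically to $\mathbb C^4$. The squared norm of $\mathbb H$ extends to a multiplicative complex quadratic form $\mathsf N$ on $\mathbb H\otimes_{\mathbb R}\mathbb C$.

**Lemma 4.1** (Factorization). *Let $\Phi$ and $h$ be real polynomials on $\mathbb R^4$, and let $B\colon\mathbb R^4\to\mathbb H$ be a polynomial map. Suppose that*
$$|B|^2=\Phi\,(1-h\Phi),\qquad B(0)=\Phi(0)=1,\qquad h(0)=0 .$$
*Then $B=AA'$ for entire maps $A,A'\colon\mathbb R^4\to\mathbb H$ with $|A|^2=\Phi$ and $|A'|^2=1-h\Phi$.*

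*Proof.* Let $\Psi=1-h\Phi$. Since $\bar BB=B\bar B=\Phi\Psi$ and $\Psi+h\Phi=1$, the quaternionic matrix
$$\Pi=\begin{pmatrix}\Psi&h\bar B\\ B&h\Phi\end{pmatrix}$$
satisfies $\Pi^2=\Pi$.

We use Kato's transport of projections [K, Ch. II, §4.2]. Put $\Pi_\tau=\Pi(\tau y)$ and solve
$$\dot U_\tau=[\dot\Pi_\tau,\Pi_\tau]\,U_\tau,\qquad U_0=I .$$
Differentiating $\Pi_\tau^2=\Pi_\tau$ gives $\dot\Pi\Pi+\Pi\dot\Pi=\dot\Pi$ and $\Pi\dot\Pi\Pi=0$. It follows that $U_\tau^{-1}\Pi_\tau U_\tau$ is constant. The equation is linear, with coefficients polynomial in $y$. So $U_1$ and $U_1^{-1}$ are entire functions of $y$, and they are quaternionic matrices for real $y$.

Since $\Pi(0)=\binom11(1\ \ 0)$, we obtain $\Pi_{ij}=\xi_i\eta_j$, where
$$\xi=U_1\binom11,\qquad\eta=(1\ \ 0)\,U_1^{-1}.$$
In particular $B=\xi_2\eta_1$, and on $\mathbb C^4$ we have
$$\mathsf N(\xi_2)\mathsf N(\eta_1)=\Phi\Psi,\qquad\mathsf N(\xi_1)\mathsf N(\eta_1)=\Psi^2,\qquad\mathsf N(\xi_2)\mathsf N(\eta_2)=(h\Phi)^2 .$$

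The open sets $\{\Psi\ne0\}$ and $\{h\Phi\ne0\}$ cover $\mathbb C^4$. Define $\kappa=\Psi/\mathsf N(\eta_1)$ on the first and $\kappa=\mathsf N(\xi_2)/\Phi$ on the second. By the three identities, both expressions are holomorphic and nowhere zero, and they agree on the intersection. Hence $\kappa$ is an entire function without zeros. It is real on $\mathbb R^4$ and $\kappa(0)=1$, so it has an entire square root that is positive on $\mathbb R^4$.

The maps $A=\xi_2/\sqrt\kappa$ and $A'=\sqrt\kappa\,\eta_1$ have the required properties. $\square$

The next lemma is a case of a theorem of Turiel [T]. We include a proof.

**Lemma 4.2.** *For every odd $m\ge1$ there is a homogeneous polynomial map $q\colon\mathbb R^3\to\mathbb R^3$ of algebraic degree $2m-1$ that restricts to a map $\mathbb S^2\to\mathbb S^2$ of topological degree $m$.*

*Proof.* Let $p(t)$ be the Taylor polynomial of order $m-1$ of $(1-t)^{-1/2}$. Then $2(1-t)p'-p=-at^{m-1}$ for some $a>0$. Since $m-1$ is even, the function $\sqrt{1-t}\,p(t)$ is strictly decreasing on $(-\infty,1]$. It equals $1-\frac a{2m}t^m+O(t^{m+1})$ near $0$, and it vanishes at $1$. Consequently the polynomial
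$$t^{-m}\big(1-(1-t)p(t)^2\big),$$
which has degree $m-1$, is positive on $\mathbb R$. It therefore equals $|c(t)|^2$ for a complex polynomial $c$ of degree $(m-1)/2$.

On $\mathbb S^2\subset\mathbb C\times\mathbb R$, the map
$$(z,\tau)\mapsto\big(z^mc(|z|^2),\ \tau p(|z|^2)\big)$$
takes values in $\mathbb S^2$. The only preimage of $(0,1)$ is $(0,1)$, and the local degree there is $m$. All monomials have odd degree at most $2m-1$, so we can homogenize by powers of $|z|^2+\tau^2$. $\square$

From now on we let $\varrho=|y'|^2$ and
$$\Phi(y)=(1-2\varrho)^2+4y_0^2\varrho=1-4\varrho\,(1-|y|^2).\tag{4.3}$$
The real zero set of $\Phi$ is the two-sphere $\{y_0=0,\ \varrho=1/2\}$.

**Proposition 4.3.** *For every odd $m\ge1$ there is an entire map $A\colon\mathbb R^4\to\mathbb R^4$ with $|A|^2=\Phi$ whose Brouwer degree at $0$, on the set $O=\{\Phi<1/4\}$, is $\pm2m$.*

*Proof.* Let $q$ be given by Lemma 4.2. Let $\phi=4(1-|y|^2)(1+\Phi)$, so that $\varrho\phi=1-\Phi^2$ by (4.3). Define
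$$B=(1-2\varrho)+2y_0\,\phi^{m-1}q(y').$$
The second summand is an imaginary quaternion, and $|q(y')|^2=\varrho^{2m-1}$. Therefore
$$|B|^2=(1-2\varrho)^2+4y_0^2\varrho\,(1-\Phi^2)^{2m-2}=\Phi(1-h\Phi),$$
where $h$ is the polynomial
$$h=4y_0^2\varrho\;\frac{1-(1-\Phi^2)^{2m-2}}{\Phi^2}.$$
Lemma 4.1 gives $B=AA'$ with $|A|^2=\Phi$ and $|A'|^2=1-h\Phi$.

We may compute the degree of $A$ on the smaller set $\{\Phi\le\varepsilon^2\}$. We use the coordinates
$$\vartheta=y'/|y'|,\qquad a=1-2\varrho,\qquad b=2y_0\sqrt\varrho .$$
Then $\Phi=a^2+b^2$, so this set is the product of $\mathbb S^2$ and a disc. For small $\varepsilon$ the map $A'$ does not vanish on it. Since $\pi_2(\mathbb H\setminus\{0\})=0$, the map $A'$ is homotopic there to the constant $1$ through nonvanishing maps. Hence $A$ and $B$ have the same degree.

In these coordinates,
$$B=a+b\,(1-\Phi^2)^{m-1}q(\vartheta),$$
which has the same degree as $a+b\,q(\vartheta)$. Let $v\in\mathbb S^2$ be generic and let $0<\varepsilon'<\varepsilon$. The preimages of $\varepsilon'v$ under the latter map are the points with $a=0$, $b=\pm\varepsilon'$ and $q(\vartheta)=\pm v$. Up to a fixed sign, its Jacobian is $b^2$ times the Jacobian of $q$ on $\mathbb S^2$. The two signs of $b$ therefore contribute equally, and the degree is $\pm2m$. $\square$

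### 4.3. Proof of claim (iii)

Write $|d|=2m$ with $m$ odd, and let $A$ be given by Proposition 4.3. This map does not depend on $k$. For $k\in\{8,12,\dots\}$, write points of $\mathbb R^k$ as $(y,x)\in\mathbb H\times\mathbb H^{k/4-1}$, and define
$$g(y,x)=\big(A(y),\ 2y'x\big),$$
where $y'$ acts on each component of $x$ by left multiplication. On $\mathbb S^{k-1}$, identity (4.3) gives
$$|g|^2=\Phi+4\varrho(1-|y|^2)=1 .$$
So $g$ is a smooth map from $\mathbb S^{k-1}$ to itself.

*Step 1: the degree.* On $O$ we have $|y|<1$ and $y'\ne0$. The preimage under $g$ of $\{|y|<1/2\}$ is $\{y\in O\}$. Use the coordinates $(y,\xi)$, with $\xi=x/|x|\in\mathbb S^{k-5}$, in both domain and target. Over this set, $g$ reads
$$(y,\xi)\mapsto\Big(A(y),\ \frac{y'}{|y'|}\,\xi\Big).$$
Multiplication by a unit quaternion is a rotation of $\mathbb S^{k-5}$. Hence $\deg g$ equals the degree of $A$ on $O$, and $|\deg g|=|d|$.

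*Step 2: the last $k-4$ components.* From the definition of $\lambda_j$ and the bound $\gamma(x)^2\le x$,
$$\frac{\lambda_j}{\lambda_1}=\frac{\pi}{\Gamma(j/2)^2}\prod_{i=1}^{j-1}\gamma\Big(\frac{k+i}2\Big)^2\le\frac{\pi}{\Gamma(j/2)^2}\prod_{i=1}^{j-1}\frac{k+i}2 .\tag{4.4}$$
The components of $2y'x$ are bilinear in $y'$ and $x$, so they are spherical harmonics of degree two. By (4.1) and (4.4),
$$\frac{Q(2y'x)}{c_k}=\frac{\lambda_2}{\lambda_1}\cdot4\operatorname{avg}\big(|y'|^2|x|^2\big)\le\frac{\pi(k+1)}2\cdot\frac{12(k-4)}{k(k+2)}<6\pi .$$

*Step 3: the first four components.* Expand $A=\sum_jA_j$ in homogeneous polynomials, and let $a_j=\max_{|y|\le1}|A_j(y)|$. Since $A$ is entire, $a_j^{1/j}\to0$.

The restriction of $A_j$ to $\mathbb S^{k-1}$ contains only harmonics of degree at most $j$. Also $|y|^2$ has the Beta distribution with parameters $2$ and $(k-4)/2$, so that
$$\operatorname{avg}|y|^{2j}=(j+1)!\,\prod_{i=0}^{j-1}\Big(\frac k2+i\Big)^{-1}.$$
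For $j\ge1$, (4.1) and (4.4) thus give
$$\frac{Q(A_j)}{c_k}\le\frac{\lambda_j}{\lambda_1}\,a_j^2\operatorname{avg}|y|^{2j}\le\frac{2\pi}k\,\frac{(j+1)!}{\Gamma(j/2)^2}\,a_j^2\le\frac Ck\,4^ja_j^2,$$
with a numerical constant $C$. Since $Q^{1/2}$ is a seminorm that vanishes on constants,
$$\frac{Q(A)}{c_k}\le\frac Ck\Big(\sum_{j\ge1}2^ja_j\Big)^2=:\frac{C_d}k .$$

As $Q(g)=Q(A)+Q(2y'x)$, we conclude that $e_k(d)\le6\pi+C_d/k$. Every integer is within distance $2$ of an integer congruent to $2$ modulo $4$. The last assertion of the theorem then follows from the subadditivity of $\psi_k$. $\square$

### 4.4. Proof of Corollary 1.3

Since $6\pi<19$, we have $e_k(22)<19$ for every large multiple $k$ of four. Let $K=[0,1]\times\overline B_1\subset\mathbb R\times\mathbb R^k$, placed inside a Euclidean ball of a large flat torus. Choose distinct points $p_1,\dots,p_{22}\in\mathbb R^k$ with $|p_i|=1/44$. Let $\Sigma_0$ consist of the equally oriented segments $[0,1]\times\{p_i\}$, each closed up outside $K$ by a polygonal arc within the ball, the arcs being disjoint.

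The form $dx_1$ calibrates these segments. Hence every element of $\mathcal C$ has mass at least $22$ in $K$. Equality forces it to be tangent to the $x_1$-direction in $K$, and so to coincide with $\Sigma_0$.

Let $\Sigma_1\in\mathcal C$ be obtained by replacing the $i$-th segment with the polygonal path through $(0,p_i)$, $(0,0)$, $(1,0)$ and $(1,p_i)$. In $K$ it has $44$ segments of multiplicity one and length $1/44$, and one segment of multiplicity $22$ and length one. Therefore
$$\mathbf M_{e_k}(\Sigma_1)=\mathbf M(\Sigma_0)-22+1+e_k(22)<\mathbf M(\Sigma_0)=\mathbf M_{\psi_k}(\Sigma_0).$$

By Theorem 1.1(iv) and the almost minimality of $\Sigma_s$,
$$\limsup_{s\to1^-}(1-s)\mathcal M_s(\Sigma_s)\le c_k\mathbf M_{e_k}(\Sigma_1).$$
By claims (i) and (ii) of the same theorem, $\Sigma_s$ has limit points, and each limit point $\Sigma$ satisfies $\mathbf M_{\psi_k}(\Sigma)<\mathbf M_{\psi_k}(\Sigma_0)$. Hence $\Sigma\ne\Sigma_0$. $\square$
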